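\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Dirichlet problem at infinity for the $p$-Laplacian\\ on weakly hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and uniqueness for the Dirichlet problem at infinity for the discrete $p$-Laplacian, $1<p<\infty$, on every finitely generated group with a non-elementary isometric action on a Gromov hyperbolic space. The action need not be proper or acylindrical, and the weights need not be symmetric. In particular, every Cayley graph of such a group carries nonconstant bounded $p$-harmonic functions. This covers mapping class groups, outer automorphism groups of free groups and the Burger--Mozes simple groups. The main step is a nonlinear version of Furstenberg's theorem on the positivity of the drift, which we deduce from the strong comparison principle and the oddness of the operator. We also give two partial results for other nonamenable groups.

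\medskip
\noindent\textbf{Keywords} $p$-harmonic functions, Cayley graphs, Liouville property, Gromov boundary, comparison principle, tug-of-war with noise

\noindent\textbf{Mathematics Subject Classification} 31C45, 31C20, 20F67, 60J50
\end{abstract}

\section{Introduction and preliminaries}

This paper is concerned with bounded $p$-harmonic functions on finitely generated groups and with their values at infinity. Let $\mu$ be a probability measure on a group $G$ whose support $S$ is finite and generates $G$ as a semigroup. Let $G$ act by isometries on a Gromov hyperbolic space $X$, with base point $o$ and limit set $\Lambda\subset\partial X$ (the definitions are in Subsection~\ref{sub:hyp}). Given $1<p<\infty$ and $f:\Lambda\to\R$, we look for a bounded function $u:G\to\R$ such that
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\displaystyle\sum_{s\in S}\mu(s)\,|u(xs)-u(x)|^{p-2}\big(u(xs)-u(x)\big)=0,\quad & x\in G,\\[16pt]
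u(x)\to f(\xi)\ \text{ as } xo\to\xi, & \xi\in\Lambda.
\end{array}\right.
\end{equation}
The only condition on the action is that it be non-elementary, that is, $\Lambda$ has at least three points and none of them is fixed by $G$. Groups with such an action are called \emph{weakly hyperbolic}. They include the acylindrically hyperbolic groups \cite{Osin}, and in particular the mapping class groups of closed surfaces of genus at least two \cite{MM} and $\mathrm{Out}(F_n)$ for $n\ge3$ \cite{BF}. They also include the dense subgroups of $\mathrm{SL}_2(\R)$ and the simple groups of Burger and Mozes \cite{BM}.

Behind Problem~\eqref{eq:main} lies a basic question. By a theorem of Furstenberg \cite{F73}, a nonamenable group always carries nonconstant bounded harmonic functions (see also \cite{KV}, and \cite{LS} for covering manifolds). Is the same true of $p$-harmonic functions when $p\ne2$? The classical proofs use invariant means or entropy, and both depend on linearity. To our knowledge the answer was not known even for mapping class groups.

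For $p=2$, Problem~\eqref{eq:main} is well understood. We refer to \cite{Ancona} for hyperbolic graphs, to \cite{Woess} for actions on proper spaces, and to \cite{KM} for mapping class groups. Maher and Tiozzo \cite{MT} proved that random walks on weakly hyperbolic groups converge to the boundary and have positive drift. This theory goes back to Furstenberg's work on random matrix products \cite{F63}, and it rests on stationary measures and martingales.

For $p\ne2$, the Dirichlet problem at infinity was solved by Holopainen \cite{H} on Cartan--Hadamard manifolds of pinched negative curvature. The closest result to ours is due to Holopainen, Lang and V\"ah\"akangas \cite{HLV}, who solved it on locally compact hyperbolic metric measure spaces under a global Sobolev inequality, a volume growth bound and local regularity conditions. Nonconstant solutions of finite $p$-energy are known, for suitable $p$, on hyperbolic groups \cite{BP} and on groups with nontrivial Floyd boundary \cite{Puls}. See also \cite{HS} for Liouville theorems, and \cite{Hao} for a description of the Liouville property by massive sets. In the existence results just quoted the boundary is attached to the very space on which the equation is posed, and the volume of its balls enters the estimates. In Problem~\eqref{eq:main}, by contrast, a bounded subset of $X$ may contain $xo$ for infinitely many $x\in G$.

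We prove that Problem~\eqref{eq:main} has exactly one bounded solution for every $1<p<\infty$, every $\mu$ as above and every bounded uniformly continuous $f$ (Theorem~\ref{thm:dirichlet}). A comparison principle is also obtained (Theorem~\ref{thm:comparison}). Hence the question above has a positive answer for all weakly hyperbolic groups (Corollary~\ref{cor:liouville}). No energy is used, so these results hold for a class of nonlinear means which also contains the operators of tug-of-war with noise.

The main work is done in Section~\ref{sec:drift}, where we show that $x\mapsto d(o,xo)$ lies at bounded distance from a strict subsolution (Theorem~\ref{thm:drift}). If this failed, a limit of approximate problems would produce a supersolution lying above a horofunction. Since the operator is odd, the negative of a translate of this supersolution is a subsolution. Hyperbolicity allows us to make the two touch, and then the strong comparison principle forces them to coincide. This is impossible when $\Lambda$ has three points. In Section~\ref{sec:dirichlet} the strict subsolution is turned into barriers.

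We do not answer the question for all nonamenable groups. Section~\ref{sec:other} contains two partial results outside the weakly hyperbolic class. Groups such as $\mathrm{SL}_d(\Z)$, $d\ge3$, carry nonconstant bounded $p$-harmonic functions when $p$ is close to $2$ (Theorem~\ref{thm:linear}). For symmetric $\mu$ and every $p$, all groups of exponential growth carry nonconstant positive ones (Theorem~\ref{thm:positive}).

The rest of this section fixes the operators and the geometric notation.

\subsection{Nonlinear means}\label{sub:means}

Throughout, $S$ is a finite subset of $G$ such that every element of $G$ is a product of elements of $S$. The identity of $G$ is denoted by $1$. Vectors in $\R^S$ are ordered coordinatewise, and real numbers are identified with constant vectors.

\begin{assumption}\label{as:mean}
The map $M:\R^S\to\R$ satisfies
\begin{align}
&M(ta+c)=tM(a)+c &&\text{for all } a\in\R^S \text{ and } t,c\in\R,\label{eq:M1}\\
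&M(a)<M(b) &&\text{whenever } a\le b \text{ and } a\ne b.\label{eq:M2}
\end{align}
\end{assumption}

Negative values of $t$ are allowed in \eqref{eq:M1}, so $M$ is odd. From $a\le b+\max_s(a_s-b_s)$ we get
\begin{equation}\label{eq:nonexp}
M(a)-M(b)\le\max_{s\in S}(a_s-b_s),
\end{equation}
and in particular $M$ is continuous. Let $\kappa>0$ be the least value of $M$ on the standard basis of $\R^S$. Then
\begin{equation}\label{eq:kappa}
M(a)\ge\kappa\max_{s\in S}a_s\qquad\text{for all } a\ge0.
\end{equation}

\begin{definition}
For $u:G\to\R$ we put
\[
Tu(x):=M\big((u(xs))_{s\in S}\big),\qquad x\in G.
\]
We call $u$ a \emph{solution} if $Tu=u$, a \emph{subsolution} if $Tu\ge u$, and a \emph{supersolution} if $Tu\le u$. We say that $u$ is \emph{$L$-Lipschitz} if $|u(xs)-u(x)|\le L$ for all $x\in G$ and $s\in S$.
\end{definition}

The operator $T$ preserves order, commutes with left translations and is continuous under pointwise convergence. If $u$ is $L$-Lipschitz, then $|Tu-u|\le L$.

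\begin{example}\label{ex:p}
For $1<p<\infty$, let $M_p(a)$ be the unique root $t$ of
\[
\sum_{s\in S}\mu(s)|a_s-t|^{p-2}(a_s-t)=0.
\]
The function $r\mapsto|r|^{p-2}r$ is odd, homogeneous and strictly increasing, so $M_p$ satisfies Assumption~\ref{as:mean}. We write $T_p$ for the corresponding operator. Its solutions are the \emph{$p$-harmonic functions}, that is, the solutions of the first equation in \eqref{eq:main}. The map $(p,a)\mapsto M_p(a)$ is continuous.
\end{example}

\begin{example}\label{ex:tug}
For $0<\alpha\le1$, Assumption~\ref{as:mean} also holds for
\[
M(a)=\alpha\sum_{s\in S}\mu(s)a_s+\frac{1-\alpha}{2}\Big(\max_s a_s+\min_s a_s\Big).
\]
This is the mean of tug-of-war with noise; see \cite{PS} and \cite{MPR}.
\end{example}

The next lemma is the familiar propagation of equality along a connected walk. For nonlocal Leray--Lions operators, an argument of this kind is used in the comparison principle of \cite{ST}.

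\begin{lemma}[Strong comparison principle]\label{lem:strong}
Let $u$ be a subsolution and $u'$ a supersolution with $u\le u'$. If $u(x)=u'(x)$ for some $x\in G$, then $u=u'$.
\end{lemma}

\begin{proof}
We have $u(x)\le Tu(x)\le Tu'(x)\le u'(x)=u(x)$. By \eqref{eq:M2}, $u(xs)=u'(xs)$ for all $s\in S$. Repeating the argument we reach every element of $G$.
\end{proof}

\subsection{Hyperbolic spaces}\label{sub:hyp}

Let $(X,d)$ be a metric space, not necessarily proper or geodesic, and let $o\in X$. The Gromov product is $(y|z):=\frac12\big(d(o,y)+d(o,z)-d(y,z)\big)$. The space is \emph{hyperbolic} if, for some $\delta\ge0$,
\begin{equation}\label{eq:hyp}
(y|z)\ge\min\{(y|w),(w|z)\}-\delta\qquad\text{for all } y,z,w.
\end{equation}
The boundary $\partial X$ consists of the sequences $(y_n)$ with $(y_n|y_m)\to\infty$, where $(y_n)$ and $(z_n)$ are identified if $(y_n|z_m)\to\infty$. We write $y_n\to\xi$ when $(y_n)$ represents $\xi$.

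The following facts are standard (see \cite[Section 5]{V}). The product extends to $X\cup\partial X$ by taking the infimum of the lower limits over representing sequences, and \eqref{eq:hyp} remains valid. One has $(y|z)=\infty$ exactly when $y=z\in\partial X$, and $y_n\to\xi$ exactly when $(y_n|\xi)\to\infty$. An isometry $g$ acts on $\partial X$ in such a way that $y_n\to\xi$ implies $gy_n\to g\xi$.

If $G$ acts on $X$ by isometries, the \emph{limit set} $\Lambda$ is the set of those $\xi\in\partial X$ for which $x_no\to\xi$ for some sequence $(x_n)$ in $G$.

\begin{assumption}\label{as:action}
The group $G$ acts by isometries on a hyperbolic space $X$, the limit set $\Lambda$ has at least three points, and no point of $\Lambda$ is fixed by the whole of $G$.
\end{assumption}

We write $|x|:=d(o,xo)$ for $x\in G$, and $L_0:=\max_{s\in S}|s|$. Since $d(xo,xso)=|s|$, the function $|\cdot|$ is $L_0$-Lipschitz and
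\begin{equation}\label{eq:step}
(xo|xso)\ge|x|-L_0\qquad\text{for all } x\in G,\ s\in S.
\end{equation}
A function $f:\Lambda\to\R$ is \emph{uniformly continuous} if $\sup\{|f(\xi)-f(\eta)|:(\xi|\eta)\ge r\}\to0$ as $r\to\infty$. If $X$ is proper and geodesic, then $\Lambda$ is compact and this is just continuity.

\section{Positivity of the drift}\label{sec:drift}

In this section we construct the strict subsolutions on which the solution of the Dirichlet problem is based. Assumption~\ref{as:mean} is in force from now on. The space $X$ plays no role until Subsection~\ref{sub:distance}.

\begin{definition}\label{def:drift}
A Lipschitz function $\varphi:G\to\R$ has \emph{positive drift} if there are $c>0$ and $\psi:G\to\R$ such that
\[
\psi-\varphi\ \text{ is bounded}\qquad\text{and}\qquad T\psi\ge\psi+c.
\]
\end{definition}

For $g\in G$ and $\varphi:G\to\R$ we put
\[
\theta_g\varphi(x):=\varphi(gx)-\varphi(g).
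\]
By an \emph{invariant family} we mean a nonempty set $\cH$ of functions vanishing at $1$ which is compact for pointwise convergence and satisfies $\theta_g\cH\subset\cH$ for all $g\in G$. As $G$ is countable, $\cH$ is sequentially compact. All its members are $L$-Lipschitz, where $L:=\max\{|\varphi(s)|:\varphi\in\cH,\ s\in S\}$.

\subsection{An approximate problem}\label{sub:approx}

We use the vanishing discount approximation from ergodic control (see, for instance, \cite{AL}). Given an invariant family $\cH$, a function $\varphi\in\cH$ and $\lambda>0$, we seek $\chi\in\ell^\infty(G)$ such that
\begin{equation}\label{eq:approx}
T(\varphi+\chi)=\varphi+\chi+\lambda\chi.
\end{equation}
By \eqref{eq:nonexp} and the bound $|T\varphi-\varphi|\le L$, the map $\chi\mapsto(1+\lambda)^{-1}\big(T(\varphi+\chi)-\varphi\big)$ is a strict contraction of $\ell^\infty(G)$. Therefore \eqref{eq:approx} has a unique bounded solution $\chi_{\lambda,\varphi}$, and $\|\chi_{\lambda,\varphi}\|_\infty\le L/\lambda$. Uniqueness gives $\chi_{\lambda,\theta_g\varphi}(x)=\chi_{\lambda,\varphi}(gx)$. Consequently,
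\begin{equation}\label{eq:m}
m_\lambda:=\inf_{\varphi\in\cH}\chi_{\lambda,\varphi}(1)=\inf_{\varphi\in\cH}\ \inf_{x\in G}\chi_{\lambda,\varphi}(x).
\end{equation}
We have no bound on the oscillation of $\chi_{\lambda,\varphi}$ that is independent of $\lambda$. The following pointwise estimate will be enough to pass to the limit.

\begin{lemma}\label{lem:harnack}
There is a function $C:G\to(0,\infty)$ with the following property. If $\varphi\in\cH$ and $\zeta:G\to[0,\infty)$ satisfy $T(\varphi+\zeta)\le\varphi+2\zeta$, then
\[
\zeta(x)\le C(x)\big(1+\zeta(1)\big)\qquad\text{for all } x\in G.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, $T(\varphi+\zeta)(x)\ge\varphi(x)-L+\kappa\,\zeta(xs)$ for every $s\in S$. Hence $\kappa\,\zeta(xs)\le2\zeta(x)+L$. It remains to write $x$ as a product of elements of $S$ and to iterate.
\end{proof}

\subsection{Existence of strict subsolutions}

\begin{theorem}\label{thm:abstract}
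Let $\cH$ be an invariant family such that:
\begin{itemize}
\item[(H1)] for every $\varphi\in\cH$ there is $g\in G$ for which $\varphi+\theta_g\varphi$ is bounded from below;
\item[(H2)] for all $\varphi,\varphi'\in\cH$, the sum $\varphi+\varphi'$ is not bounded from above.
\end{itemize}
Then every member of $\cH$ has positive drift.
\end{theorem}

\begin{proof}
If $m_\lambda>0$ for some $\lambda>0$, then by \eqref{eq:approx} the function $\psi=\varphi+\chi_{\lambda,\varphi}$ satisfies $T\psi\ge\psi+\lambda m_\lambda$, and we are done. We suppose that $m_\lambda\le0$ for all $\lambda>0$ and derive a contradiction.

\medskip
\noindent\emph{Step 1 (A supersolution above a member of $\cH$).} For $n\ge1$ choose $\varphi_n\in\cH$ with $\chi_{1/n,\varphi_n}(1)\le m_{1/n}+1$, and put $\zeta_n:=\chi_{1/n,\varphi_n}-m_{1/n}$. Then $\zeta_n(1)\le1$, and $\zeta_n\ge0$ by \eqref{eq:m}. Since $m_{1/n}\le0$, equation \eqref{eq:approx} gives
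\[
T(\varphi_n+\zeta_n)=\varphi_n+\zeta_n+\frac1n\big(\zeta_n+m_{1/n}\big)\le\varphi_n+\Big(1+\frac1n\Big)\zeta_n.
\]
By Lemma~\ref{lem:harnack}, the sequence $(\zeta_n)$ is pointwise bounded. Along a subsequence, $\varphi_n\to\varphi\in\cH$ and $\zeta_n\to\zeta\ge0$ pointwise. The limit $\varphi+\zeta$ is a supersolution.

\medskip
\noindent\emph{Step 2 (Two supersolutions whose sum has a minimum).} Let $g$ be given by (H1) for this $\varphi$. Put $\varphi':=\theta_g\varphi$ and $\zeta':=\zeta(g\,\cdot)$. Then $\varphi'+\zeta'$ is also a supersolution, and $\varphi+\varphi'\ge-b$ for some $b\in\R$. Thus
\[
w:=\varphi+\zeta+\varphi'+\zeta'
\]
is bounded from below. Choose $x_k\in G$ with $w(x_k)\to\inf w$. The nonnegative numbers $\zeta(x_k)$ and $\zeta'(x_k)$ are bounded, because their sum is at most $w(x_k)+b$.

The functions $\theta_{x_k}\varphi+\zeta(x_k\,\cdot)$ and $\theta_{x_k}\varphi'+\zeta'(x_k\,\cdot)$ are supersolutions. By Lemma~\ref{lem:harnack} and the compactness of $\cH$, along a subsequence we have pointwise limits
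\[
\theta_{x_k}\varphi\to\bar\varphi\in\cH,\qquad\theta_{x_k}\varphi'\to\bar\varphi'\in\cH,\qquad\zeta(x_k\,\cdot)\to\bar\zeta\ge0,\qquad\zeta'(x_k\,\cdot)\to\bar\zeta'\ge0.
\]
Both $\psi:=\bar\varphi+\bar\zeta$ and $\psi':=\bar\varphi'+\bar\zeta'$ are supersolutions. With $\gamma:=\psi(1)+\psi'(1)$, they satisfy
\[
\psi(x)+\psi'(x)-\gamma=\lim_k\big(w(x_kx)-w(x_k)\big)\ge0\qquad\text{for all } x\in G.
\]

\medskip
\noindent\emph{Step 3 (Conclusion).} Since $M$ is odd, $\gamma-\psi'$ is a subsolution. It lies below the supersolution $\psi$ and agrees with it at $1$. By Lemma~\ref{lem:strong}, $\psi+\psi'=\gamma$ on the whole of $G$. Hence $\bar\varphi+\bar\varphi'\le\gamma$, which contradicts (H2).
\end{proof}

\subsection{Distance functions}\label{sub:distance}

We apply Theorem~\ref{thm:abstract} to a family of horofunctions. As in \cite{MT}, horofunctions provide the compactness that $X\cup\partial X$ may lack.

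\begin{theorem}[Positive drift]\label{thm:drift}
Under Assumptions~\ref{as:mean} and~\ref{as:action}, the function $\rho(x):=|x|$ has positive drift. In particular, there are $c,C>0$ such that
\[
T^n\rho\ge\rho+cn-C\qquad\text{for all } n\in\N.
\]
\end{theorem}

\begin{proof}
For $z\in X$ put $\varphi_z(x):=d(xo,z)-d(o,z)$, and let $\cH$ be the pointwise closure of $\{\varphi_z:z\in X\}$. We have $|\varphi_z(x)|\le|x|$ and $\theta_g\varphi_z=\varphi_{g^{-1}z}$. So $\cH$ is an invariant family, and it contains $\rho=\varphi_o$. For $\varphi\in\cH$ and $x\in G$ define
\[
(x|\varphi):=\tfrac12\big(|x|-\varphi(x)\big)\in\big[0,|x|\big].
\]
Since $(x|\varphi_z)=(xo|z)$, passing to the limit in \eqref{eq:hyp} gives
\[
(xo|yo)\ge\min\{(x|\varphi),(y|\varphi)\}-\delta\qquad\text{for all } x,y\in G,\ \varphi\in\cH.
\]
Therefore, if $(\cdot\,|\varphi)$ is unbounded, there is a point $\xi_\varphi\in\Lambda$ such that
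\begin{equation}\label{eq:xi}
(x_n|\varphi)\to\infty\quad\Longrightarrow\quad x_no\to\xi_\varphi.
\end{equation}
If $(\cdot\,|\varphi)$ is bounded, we let $\xi_\varphi$ be any point of $\Lambda$, and then \eqref{eq:xi} holds vacuously. For $\varphi,\varphi'\in\cH$ we have
\begin{equation}\label{eq:sum}
\varphi(x)+\varphi'(x)=2\big(|x|-(x|\varphi)-(x|\varphi')\big).
\end{equation}

\medskip
\noindent\emph{Proof of {\rm(H1)}.} Given $\varphi\in\cH$, choose $g\in G$ with $g\xi_\varphi\ne\xi_\varphi$, and put $\varphi':=\theta_g\varphi$. Then
\[
\big|(x|\varphi')-(gx|\varphi)\big|=\tfrac12\big||x|-|gx|+\varphi(g)\big|\le|g|.
\]
If $(x_n|\varphi)$ and $(x_n|\varphi')$ both tended to infinity, \eqref{eq:xi} would give $x_no\to\xi_\varphi$ and $gx_no\to\xi_\varphi$. This would mean $g\xi_\varphi=\xi_\varphi$. So $\min\{(x|\varphi),(x|\varphi')\}\le b$ for some $b$ and all $x\in G$. The larger of these two products is at most $|x|$, and \eqref{eq:sum} yields $\varphi+\varphi'\ge-2b$.

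\medskip
\noindent\emph{Proof of {\rm(H2)}.} Given $\varphi,\varphi'\in\cH$, choose $\eta\in\Lambda\setminus\{\xi_\varphi,\xi_{\varphi'}\}$ and $x_n\in G$ with $x_no\to\eta$. Then $|x_n|\to\infty$. By \eqref{eq:xi}, applied to subsequences, $(x_n|\varphi)$ and $(x_n|\varphi')$ are bounded. By \eqref{eq:sum}, $\varphi(x_n)+\varphi'(x_n)\to+\infty$.

\medskip
Theorem~\ref{thm:abstract} now provides $c>0$ and $\psi$ with $C_0:=\|\psi-\rho\|_\infty<\infty$ and $T\psi\ge\psi+c$. Finally, $T^n\rho\ge T^n\psi-C_0\ge\rho+cn-2C_0$.
\end{proof}

\begin{remark}
Let $G$ be a subgroup of $\mathrm{SL}_2(\R)$ whose action on the hyperbolic plane satisfies Assumption~\ref{as:action}. For the usual base point, $|x|=2\log\|x\|$. With the mean of Example~\ref{ex:tug}, $T^n\rho(1)$ is the value of the following zero-sum game. A product of $n$ matrices from $S$ is formed, one factor at a time. With probability $\alpha$ the next factor is drawn from $\mu$, and otherwise a fair coin decides which of the two players chooses it. The payoff is twice the logarithm of the norm of the product. Theorem~\ref{thm:drift} says that the value grows linearly in $n$, however small $\alpha>0$ is. For $\alpha=1$ this is Furstenberg's theorem \cite{F63}.
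\end{remark}

\section{The Dirichlet problem at infinity}\label{sec:dirichlet}

We now solve
\begin{equation}\label{eq:general}
\left\{\begin{array}{ll}
Tu(x)=u(x), & x\in G,\\[6pt]
u(x)\to f(\xi)\ \text{ as } xo\to\xi,\quad & \xi\in\Lambda,
\end{array}\right.
\end{equation}
which reduces to Problem~\eqref{eq:main} when $T=T_p$.

\subsection{Barriers}

Our barriers are extensions of the boundary data, corrected by an exponentially decaying term. This form is due to Anderson and Schoen \cite{AS}, and it was used for the $p$-Laplacian in \cite{H}. The next lemma does not require Assumption~\ref{as:action}.

\begin{lemma}\label{lem:barrier}
Let $\varphi\ge0$ be a Lipschitz function with positive drift. For every sufficiently small $\eps>0$ there are $K>0$ and a function $V$, with $0\le V\le Ke^{-\eps\varphi}$, which has the following property. Suppose that $F:G\to\R$ is bounded, that $A>0$, and that
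\begin{equation}\label{eq:F}
|F(xs)-F(x)|\le Ae^{-\eps\varphi(x)}\qquad\text{for all } x\in G,\ s\in S.
\end{equation}
Then
\begin{equation}\label{eq:barrier}
T(F+AV)\le F+AV-Ae^{-\eps\varphi},\qquad T(F-AV)\ge F-AV+Ae^{-\eps\varphi},
\end{equation}
and there is a bounded solution $u$ with $|u-F|\le AV$.
\end{lemma}

\begin{proof}
Take $\psi$ and $c$ as in Definition~\ref{def:drift}, and put $C_0:=\|\psi-\varphi\|_\infty$. Let $L'\ge c$ be a Lipschitz constant for $\psi$. Fix $0<\eps\le c/(2L'^2)$, so that $\eps L'\le1$, and put $v:=e^{-\eps\psi}$. Since $e^{-t}\le1-t+t^2$ for $|t|\le1$,
\[
v(xs)\le v(x)\Big(1-\eps\big(\psi(xs)-\psi(x)\big)+\eps^2L'^2\Big).
\]
Applying $M$ and using \eqref{eq:M1}, we obtain $Tv\le(1-\eps c+\eps^2L'^2)v\le(1-\eps c/2)v$. Therefore $V:=4e^{\eps C_0}v/(\eps c)$ is bounded by a multiple of $e^{-\eps\varphi}$ and satisfies $TV\le V-2e^{-\eps\varphi}$.

By \eqref{eq:F},
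\[
T(F+AV)\le F+Ae^{-\eps\varphi}+A\,TV\le F+AV-Ae^{-\eps\varphi}.
\]
The second inequality in \eqref{eq:barrier} follows by applying the first to $-F$. Finally, the sequence $T^n(F-AV)$ is nondecreasing and stays below $F+AV$. Its pointwise limit is the required solution.
\end{proof}

\subsection{Existence and uniqueness of solutions}

In this subsection Assumptions~\ref{as:mean} and~\ref{as:action} hold. By Theorem~\ref{thm:drift}, Lemma~\ref{lem:barrier} applies with $\varphi=|\cdot|$. We fix $\eps$ and $V$ as in that lemma, with $\eps$ so small that $e^{2\eps\delta}\le2$. Appendix~\ref{app} gives a symmetric function $D$ of two points of $X\cup\partial X$ which satisfies the triangle inequality and
\begin{equation}\label{eq:D}
\tfrac12e^{-\eps(y|z)}\le D(y,z)\le e^{-\eps(y|z)}.
\end{equation}

Let $f:\Lambda\to\R$ be bounded and uniformly continuous. For $k\ge1$ define
\[
f_k(z):=\inf_{\eta\in\Lambda}\big(f(\eta)+kD(z,\eta)\big)\quad(z\in X\cup\partial X),\qquad F_k(x):=f_k(xo)\quad(x\in G).
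\]
These functions are bounded, and $|f_k(y)-f_k(z)|\le kD(y,z)$. By \eqref{eq:step} and \eqref{eq:D}, $F_k$ satisfies \eqref{eq:F} with $A=A_k:=ke^{\eps L_0}$. Moreover,
\begin{equation}\label{eq:limits}
F_k(x)\to f_k(\xi)\quad\text{and}\quad V(x)\to0\qquad\text{as } xo\to\xi\in\Lambda.
\end{equation}
On $\Lambda$ we have $0\le f-f_k\le\omega_k$, where
\[
\omega_k:=\sup\big\{|f(\xi)-f(\eta)|:D(\xi,\eta)\le2\|f\|_\infty/k\big\}\longrightarrow0.
\]

A sequence in $G$ that leaves every finite set need not accumulate at any point of $\Lambda$. The usual proof of the maximum principle is therefore not available, and we argue differently.

\begin{theorem}[Comparison principle]\label{thm:comparison}
Let $f:\Lambda\to\R$ be bounded and uniformly continuous. Let $u$ be a bounded subsolution and $u'$ a bounded supersolution such that
\[
\limsup_{xo\to\xi}u(x)\le f(\xi)\le\liminf_{xo\to\xi}u'(x)\qquad\text{for all }\xi\in\Lambda.
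\]
Then $u\le u'$.
\end{theorem}

\begin{proof}
\emph{Step 1 (Comparison with the barriers).} Fix $k$ and put $B:=F_k+A_kV+\omega_k$. By \eqref{eq:nonexp} and \eqref{eq:barrier}, for every $x\in G$,
\[
\max_{s\in S}\,(u-B)(xs)\ge Tu(x)-TB(x)\ge(u-B)(x)+A_ke^{-\eps|x|}.
\]
Starting from any $x_0\in G$, we can thus choose $x_{n+1}\in x_nS$ recursively so that
\[
(u-B)(x_{n+1})\ge(u-B)(x_n)+A_ke^{-\eps|x_n|}.
\]
As $u-B$ is bounded, $\sum_ne^{-\eps|x_n|}<\infty$. In particular $|x_n|\to\infty$. By \eqref{eq:step} and \eqref{eq:D}, for $m>n$,
\[
e^{-\eps(x_no|x_mo)}\le2\sum_{j=n}^{m-1}D(x_jo,x_{j+1}o)\le2e^{\eps L_0}\sum_{j\ge n}e^{-\eps|x_j|}.
\]
Hence $x_no$ converges to some $\xi\in\Lambda$. Using \eqref{eq:limits},
\[
(u-B)(x_0)\le\lim_n\,(u-B)(x_n)\le f(\xi)-f_k(\xi)-\omega_k\le0.
\]
We have shown that $u\le F_k+A_kV+\omega_k$. The same argument, with the second inequality in \eqref{eq:barrier}, gives $u'\ge F_k-A_kV-\omega_k$. Subtracting, and letting first $|x|\to\infty$ and then $k\to\infty$, we find
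\begin{equation}\label{eq:far}
\limsup_{|x|\to\infty}\,(u-u')(x)\le0.
\end{equation}

\medskip
\noindent\emph{Step 2 (Conclusion).} Suppose that $\gamma:=\sup(u-u')>0$, and choose $y_j\in G$ with $(u-u')(y_j)\to\gamma$. By \eqref{eq:far}, $|y_j|\le R$ for some $R$ and all $j$. Along a subsequence, $u(y_j\,\cdot)$ converges pointwise to a subsolution $\bar u$, and $u'(y_j\,\cdot)$ to a supersolution $\bar u'$. We have $\bar u\le\bar u'+\gamma$, with equality at $1$. So $\bar u-\bar u'=\gamma$ everywhere, by Lemma~\ref{lem:strong}. On the other hand $|y_jx|\ge|x|-R$, and \eqref{eq:far} gives $(\bar u-\bar u')(x)\le\gamma/2$ whenever $|x|$ is large. Since $|\cdot|$ is unbounded, this is a contradiction.
\end{proof}

\begin{theorem}\label{thm:dirichlet}
Under Assumptions~\ref{as:mean} and~\ref{as:action}, Problem~\eqref{eq:general} has a unique bounded solution $u_f$ for every bounded uniformly continuous $f:\Lambda\to\R$. For any two such data $f$ and $f'$,
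\begin{equation}\label{eq:contraction}
\sup_G\,(u_f-u_{f'})=\sup_\Lambda\,(f-f').
\end{equation}
In particular, this holds for Problem~\eqref{eq:main} for every $1<p<\infty$.
\end{theorem}

\begin{proof}
Let $u$ and $u'$ be bounded solutions with data $f$ and $f'$. Theorem~\ref{thm:comparison}, applied to $u$ and $u'+\sup_\Lambda(f-f')$, gives $\sup_G(u-u')\le\sup_\Lambda(f-f')$. The reverse inequality follows from the boundary condition. This proves uniqueness, and it proves \eqref{eq:contraction} whenever the two solutions exist.

By Lemma~\ref{lem:barrier} there is a bounded solution $u_k$ with $|u_k-F_k|\le A_kV$. By \eqref{eq:limits}, it solves Problem~\eqref{eq:general} for the datum $f_k|_\Lambda$, which is bounded and uniformly continuous. Hence $\|u_k-u_l\|_\infty\le\omega_k+\omega_l$, and $u_k$ converges uniformly to a bounded solution $u_f$. Since $f_k\to f$ uniformly on $\Lambda$, the function $u_f$ has boundary values $f$.
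\end{proof}

\begin{corollary}\label{cor:liouville}
Let $G$ be a weakly hyperbolic group, let $\mu$ be a probability measure whose support is finite and generates $G$ as a semigroup, and let $1<p<\infty$. Then $(G,\mu)$ carries nonconstant bounded $p$-harmonic functions.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:dirichlet} to $T_p$ and to the nonconstant datum $f=D(\cdot,\xi)$, where $\xi\in\Lambda$.
\end{proof}

\begin{remark}
Neither the strictness in \eqref{eq:M2} nor the oddness of $M$ can be dropped. Let $G$ be the free group of rank two acting on its Cayley tree, and let $S$ consist of the two generators and their inverses. Consider
\[
M'(a)=\tfrac12\min_sa_s+\tfrac12\max_sa_s,\qquad M''(a)=\tfrac12\min_sa_s+\tfrac18\sum_sa_s.
\]
The mean $M'$, which corresponds to $p=\infty$, satisfies \eqref{eq:M1} and is nondecreasing. The mean $M''$ satisfies \eqref{eq:M2}, and it satisfies \eqref{eq:M1} for $t\ge0$.

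Both means are nonpositive on $(-1,1,1,1)$. By strict concavity of the square root, in both cases $h:=\sqrt{d(z,\cdot)}$ satisfies $Th<h$ away from $z$. If $u$ is a bounded solution and $t>0$, then $u-th$ attains its maximum, and it can only do so at $z$. Letting $t\to0$ gives $u\le u(z)$. As $z$ is arbitrary, $u$ is constant.
\end{remark}

\section{Other nonamenable groups}\label{sec:other}

We now drop Assumption~\ref{as:action} and consider only the operators $T_p$ of Example~\ref{ex:p}.

\subsection{Linear groups}

Lattices in simple Lie groups of higher rank are not weakly hyperbolic \cite{Haettel}. Lemma~\ref{lem:barrier} can still be used for them when $p$ is close to $2$. Recall that a subgroup of $\mathrm{GL}_d(\R)$ is \emph{strongly irreducible} if it preserves no finite union of nonzero proper subspaces. It is \emph{proximal} if it contains a matrix with a simple eigenvalue that is larger in modulus than all its other eigenvalues. The group $\mathrm{SL}_d(\Z)$ has both properties.

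We need the following facts, due to Furstenberg and to Guivarc'h and Raugi \cite{GR} (see \cite[Part A, Chapter III]{BL}). Let $G$ be strongly irreducible and proximal, and let $Y_n$ be a product of $n$ independent matrices with law $\mu$. Then there are numbers $\lambda_1>\lambda_2$ such that
\begin{equation}\label{eq:lyap}
\frac1n\,\mathbb E\log\|Y_n^{\top}v\|\to\lambda_1,\qquad\frac1n\,\mathbb E\log\|{\wedge^2}Y_n\|\to\lambda_1+\lambda_2,
\end{equation}
and the first limit is uniform over unit vectors $v\in\R^d$.

\begin{theorem}\label{thm:linear}
Let $G\subset\mathrm{GL}_d(\R)$, $d\ge2$, be strongly irreducible and proximal. Let $\mu$ be a probability measure whose support is finite and generates $G$ as a semigroup. Then $(G,\mu)$ carries nonconstant bounded $p$-harmonic functions for all $p$ in a neighbourhood of $2$.
\end{theorem}

\begin{proof}
Put $\varphi(x):=2\log\|x\|-\log\|{\wedge^2}x\|$. This is the logarithm of the ratio of the two largest singular values of $x$, and it is nonnegative and Lipschitz. The singular value decomposition gives
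\begin{equation}\label{eq:svd}
x=\|x\|\big(w_xv_x^{\top}+E_x\big),\qquad\|w_x\|=\|v_x\|=1,\quad w_x^{\top}E_x=0,\quad\|E_x\|=e^{-\varphi(x)}.
\end{equation}

\medskip
\noindent\emph{Step 1 (Positive drift).} For $x,y\in G$ we have $\|xy\|\ge\|w_x^{\top}xy\|=\|x\|\,\|y^{\top}v_x\|$. Hence
\[
\varphi(xy)-\varphi(x)\ge2\log\|y^{\top}v_x\|-\log\|{\wedge^2}y\|.
\]
Since $T_2^n\varphi(x)=\mathbb E\,\varphi(xY_n)$, \eqref{eq:lyap} gives $N\ge1$ with $T_2^N\varphi\ge\varphi+2$. The number $T_p^N\varphi(x)-\varphi(x)$ is a fixed continuous function of $p$ and of the values of $\theta_x\varphi$ on the finite set $S^N$. These values are bounded independently of $x$. By uniform continuity, $T_p^N\varphi\ge\varphi+1$ for all $p$ close to $2$. For such $p$, the function
\[
\psi:=\max_{0\le j<N}\big(T_p^j\varphi-j/N\big)
\]
is at bounded distance from $\varphi$, and
\[
T_p\psi\ge\frac1N+\max_{1\le j\le N}\big(T_p^j\varphi-j/N\big)\ge\psi+\frac1N.
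\]

\medskip
\noindent\emph{Step 2 (A nonconstant solution).} Let $h\in G$ be a matrix as in the definition of proximality, and let $a$ be a unit eigenvector for its dominant eigenvalue. Put $F(x):=\|x^{\top}a\|/\|x\|\in[0,1]$. By \eqref{eq:svd} and the bound $\|s^{\top}v_x\|\ge\|s^{-1}\|^{-1}$, both $F(x)$ and $F(xs)$ equal $|\langle a,w_x\rangle|+O(e^{-\varphi(x)})$, uniformly in $x\in G$ and $s\in S$. So \eqref{eq:F} holds for $\eps\le1$. Lemma~\ref{lem:barrier} gives a bounded $p$-harmonic function $u$ with $u-F=O(e^{-\eps\varphi})$.

For $g\in G$, every limit point of $gh^n/\|gh^n\|$ is a matrix of rank one with image $\R ga$. Thus $\varphi(gh^n)\to\infty$ and $u(gh^n)\to|\langle a,ga\rangle|/\|ga\|$. This limit equals $1$ when $g$ is the identity. By irreducibility it is less than $1$ for some $g$, so $u$ is not constant.
\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{thm:linear} holds for all $1<p<\infty$, even for $\mathrm{SL}_3(\Z)$.
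\end{remark}

\subsection{Positive solutions}

For positive solutions no geometric action is needed. When $p=2$, the following result is due to Amir and Kozma \cite{AK}; see \cite{Pol} for covering manifolds. As in the linear theory, the proof sets the slow variation forced by the Liouville property against the growth of the group.

\begin{theorem}\label{thm:positive}
Let $G$ have exponential growth, let $\mu$ be a symmetric probability measure whose support is finite and generates $G$, and let $1<p<\infty$. Then $(G,\mu)$ carries a nonconstant positive $p$-harmonic function.
\end{theorem}

\begin{proof}
Put $\mathcal E(v):=\sum_{x\in G}\sum_{s\in S}\mu(s)|v(xs)-v(x)|^p$. If the balls of radius $n$ have at least $cn^\nu$ elements, where $\nu>p$, then $\|v\|_{\nu p/(\nu-p)}^p\le C\mathcal E(v)$ for all finitely supported $v$ (see \cite{CSC} and \cite[Chapter VI]{VSC}). We use this with $\nu=2p$.

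Let $v_n$ minimize $\mathcal E$ among the functions that equal $1$ at the identity and vanish outside the ball of radius $n$. By truncation, $0\le v_n\le1$. Since $\mu$ is symmetric, $v_n$ is $p$-harmonic at the other points of that ball. The energies $\mathcal E(v_n)$ are nonincreasing, so $(v_n)$ is bounded in $\ell^{2p}(G)$. Let $v$ be the pointwise limit of a subsequence. Then $v\in\ell^{2p}(G)$, $0\le v\le v(1)=1$, and $v$ is $p$-harmonic away from the identity. In particular $v$ is a supersolution. It is positive by Lemma~\ref{lem:strong}. By \eqref{eq:kappa} and the symmetry of $S$,
\[
\kappa\le v(xs)/v(x)\le\kappa^{-1}\qquad\text{for all } x\in G,\ s\in S.
\]
Hence, whenever $x_k$ leaves every finite set, a subsequence of $v(x_k\,\cdot)/v(x_k)$ converges to a positive $p$-harmonic function.

Suppose that all these limits are constant. Then $v(xs)/v(x)\to1$ as $x$ leaves every finite set, for each $s\in S$. Multiplying these ratios along a geodesic word, we get $v(x)\ge c_\tau e^{-\tau\ell(x)}$ for every $\tau>0$, where $\ell$ is the word length and $c_\tau>0$. As $G$ has exponential growth, this contradicts $v\in\ell^{2p}(G)$ when $\tau$ is small.
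\end{proof}

\appendix

\section{A chain inequality}\label{app}

For completeness we recall the classical construction of the visual distance used in Section~\ref{sec:dirichlet} (see \cite[Section 5]{V}). Let $\eps>0$ satisfy $e^{2\eps\delta}\le2$, and put $q(y,z):=e^{-\eps(y|z)}$ for $y,z\in X\cup\partial X$. By \eqref{eq:hyp},
\begin{equation}\label{eq:quasi}
q(y,z)\le e^{\eps\delta}\max\{q(y,w),q(w,z)\}.
\end{equation}

\begin{lemma}\label{lem:chain}
For $n\ge1$ and $z_0,\dots,z_n\in X\cup\partial X$,
\[
q(z_0,z_n)\le2\sum_{i=1}^nq(z_{i-1},z_i).
\]
\end{lemma}

\begin{proof}
We argue by induction on $n$, the case $n=1$ being clear. Denote the sum by $\Sigma$. Let $m$ be the largest integer in $\{0,\dots,n-1\}$ for which the first $m$ terms add up to at most $\Sigma/2$. Then the terms with $i\ge m+2$ also add up to at most $\Sigma/2$. By induction, $q(z_0,z_m)\le\Sigma$ if $m\ge1$, and $q(z_{m+1},z_n)\le\Sigma$ if $m+1<n$. Also $q(z_m,z_{m+1})\le\Sigma$. At most two applications of \eqref{eq:quasi} now give $q(z_0,z_n)\le e^{2\eps\delta}\Sigma\le2\Sigma$.
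\end{proof}

Define $D(y,z)$ as the infimum of $\sum_{i=1}^nq(z_{i-1},z_i)$ over all $n\ge1$ and all chains with $z_0=y$ and $z_n=z$. Then $D$ is symmetric, and concatenation of chains gives the triangle inequality. The bounds \eqref{eq:D} follow from Lemma~\ref{lem:chain}.

\end{document}
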